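\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cO}{\mathcal{O}}

\title{Inscribed simplicial polytopes with prescribed face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using rational curves that pass through the infinite points of a degenerate sphere, we show that every $f$-vector of a simplicial polytope is attained by a simplicial polytope with all vertices on a sphere. This settles the simplicial case of a question of Gonska and Ziegler, whose general case has a negative answer by work of Doolittle et al. In fact, we inscribe the Billera--Lee polytopes in every convex body that is not itself a polytope. As a consequence, we characterize the face numbers of Delaunay triangulations whose convex hull is a simplex.
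\end{abstract}

\section{Introduction} \label{sec:intro}

Which polytopes can be realized with all their vertices on a sphere? This \textsf{inscribability} problem was posed by Steiner \cite{steiner} in 1832. Steinitz \cite{steinitz} found the first $3$-polytopes with no such realization, and Hodgson, Rivin, and Smith \cite{hodgson_rivin_smith} eventually solved the problem in dimension $3$. Higher dimensions are much less understood (see the survey \cite{padrol_ziegler}). The simplicial case is of particular interest, because stereographic projection from a vertex turns an inscribed simplicial polytope into a Delaunay triangulation \cite{brown}.

The coarsest invariant of a $d$-polytope is its \emph{$f$-vector} $(f_0, \dots, f_{d-1})$, where $f_j$ counts the $j$-dimensional faces. For simplicial polytopes, the possible $f$-vectors are completely known. Put $f_{-1} = 1$ and
\[
\sum_{k=0}^d h_k x^k \eqdef \sum_{j=0}^d f_{j-1} x^j (1-x)^{d-j}, \qquad g_0 \eqdef 1, \qquad g_k \eqdef h_k - h_{k-1} \quad (1 \le k \le d/2).
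\]
The \emph{$g$-theorem} states that a vector is the $f$-vector of a simplicial $d$-polytope if and only if $h_k = h_{d-k}$ for all $k$ and $(g_0, \dots, g_{\lfloor d/2 \rfloor})$ is an M-sequence. It was conjectured by McMullen \cite{mcmullen}. Billera and Lee \cite{billera_lee} proved sufficiency, and Stanley \cite{stanley} proved necessity.

Gonska and Ziegler \cite{gonska_ziegler} raised the question of whether inscribability places further restrictions on the $f$-vector. The known evidence points in both directions:
\begin{itemize}
    \item Cyclic polytopes are inscribable (see Seidel \cite{seidel}), so the largest face numbers are attained. Gonska and Padrol \cite{gonska_padrol} inscribed many other neighborly polytopes, even in an arbitrary smooth strictly convex body.
    \item A stacked polytope is inscribable exactly when its dual tree has maximum degree at most $3$ \cite{gonska_ziegler}. So the smallest face numbers are attained too, although simplicial obstructions exist in every dimension $d \ge 3$.
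    \item Every $f$-vector of a $3$-polytope is attained by an inscribed one \cite{gonska_ziegler}. However, Doolittle et al.~\cite{doolittle} proved that no $4$-polytope with $f$-vector $(20, 40, 28, 8)$ is inscribable.
\end{itemize}
The last example is not simplicial. To our knowledge, the following case has remained open.

\begin{problem}[Simplicial case of the Gonska--Ziegler question] \label{prob:GZ}
Is every $f$-vector of a simplicial $d$-polytope also the $f$-vector of an inscribed simplicial $d$-polytope?
\end{problem}

Let us fix the terminology used above and below.
\begin{itemize}
    \item An \emph{M-sequence} lists the numbers of monomials of degree $0, 1, 2, \dots$ in a nonempty set of monomials that is closed under taking divisors.
    \item A \emph{convex body} is a compact convex set with nonempty interior. A polytope is \emph{inscribable in} a convex body $K$ if some combinatorially equivalent polytope has all its vertices on $\partial K$.
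\end{itemize}

Our main result is that the $g$-theorem holds without change for inscribed polytopes.

\begin{theorem} \label{thm:sphere}
For every $d \ge 2$, every $f$-vector of a simplicial $d$-polytope is the $f$-vector of a simplicial $d$-polytope whose vertices are rational points of the unit sphere in $\R^d$.
\end{theorem}

\Cref{thm:sphere} answers \Cref{prob:GZ} in all dimensions. It also has a consequence for Delaunay triangulations, by which we mean Delaunay subdivisions all of whose cells are simplices. Call such a triangulation \emph{framed} if its points are the vertices of a full-dimensional simplex together with at least one point in the interior of that simplex, and no others.

\begin{corollary} \label{coro:delaunay}
Let $d \ge 3$. A vector $(f_0, \dots, f_{d-1})$ is the $f$-vector of a framed Delaunay triangulation in $\R^{d-1}$ if and only if $(f_0, \dots, f_{d-2}, f_{d-1} + 1)$ is the $f$-vector of a simplicial $d$-polytope.
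\end{corollary}

A refinement of the construction shows that the roundness of the sphere is not needed at all.

\begin{theorem} \label{thm:body}
For every $d \ge 2$, every $f$-vector of a simplicial $d$-polytope is the $f$-vector of a simplicial $d$-polytope that is inscribable in every convex body $K \subset \R^d$ other than a polytope.
\end{theorem}

The exception is necessary. If $K$ is a polytope with $s$ facets, then a simplicial polytope inscribed in $K$ has at most $d$ vertices on each of them, and hence at most $ds$ vertices in total.

\paragraph{Proof overview and organization.} Billera and Lee \cite{billera_lee} obtain their polytopes by projecting points of the moment curve in $\R^{d+1}$ from a carefully chosen center. The vertices therefore lie on a rational curve of degree $d+1$. We would like this curve to lie on a sphere. For even $d$ this is impossible, since a real curve of odd degree is unbounded.

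We take the idea of putting a rational curve on a quadric from the work of Dong and Xu \cite{dong_xu} on grid subsets with no $d+2$ cospherical points. They route a rational curve through the infinite points shared by all spheres. This cancels a large common factor and leaves a sum-of-squares identity among polynomials of unexpectedly low degree. They then impose one linear condition on the coefficients to control which points are coplanar.

Over $\R$, those infinite points are imaginary. We instead stretch the sphere into the cylinder $x_1^2 + x_2^2 = 1$, whose singular points at infinity form a real linear space. We send the curve through this space $d-1$ times. Its shadow in the $(x_1, x_2)$-plane then has degree $(d+1) - (d-1) = 2$, and can be made a circle. The main point is that the linear condition producing a Billera--Lee polytope can be chosen to involve only these $d-1$ parameter values. A small perturbation finally moves the vertices from the cylinder to an ellipsoid.

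The combinatorial types we use, and the idea of reaching them from a cyclic polytope with rapidly growing parameters, are due to Billera and Lee. What is new is a realization with a prescribed planar shadow, and its use for inscribing. For completeness we also verify the face numbers.

\smallskip

\Cref{sec:system} builds the required spaces of functions, and \Cref{sec:proof} turns them into polytopes.

\section{Constructing the linear systems} \label{sec:system}

Fix integers $d \ge 2$ and $m \ge 1$. Write $[s] = \{1, \dots, s\}$, with $[0] = \varnothing$, and set
\[
n \eqdef m + d + 1, \qquad r \eqdef \lceil d/2 \rceil, \qquad b_i \eqdef d + 2 - 2i \quad (i \in [r]).
\]
Let $\cA$ be the set of integer sequences $a = (a_1, \dots, a_r)$ with $m \ge a_1 \ge \dots \ge a_r \ge 0$, and let $\prec$ be the strict lexicographic order on $\cA$. The \emph{degree} $\deg a$ is the number of nonzero entries of $a$. We write $a|_k \eqdef (a_1, \dots, a_k, 0, \dots, 0)$. To each $a \in \cA$ we attach the $(d+1)$-element set
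\[
F(a) \eqdef [b_r - 1] \cup \bigcup_{i=1}^r \{ b_i + a_i, \, b_i + a_i + 1 \} \subset [n].
\]
We call $\{b_i + a_i, b_i + a_i + 1\}$ the \emph{$i$-th pair}. When $F(a)$ is listed in increasing order, this pair occupies positions $b_i$ and $b_i + 1$.

By pairing off elements from the top, one sees that a $(d+1)$-set $F \subset [n]$ has the form $F(a)$ if and only if every $v \in [n] \setminus F$ is smaller than an even number of elements of $F$. This is Gale's evenness condition. We also note that
\begin{equation} \label{eq:bk}
b_k \in F(a) \ \text{ if } \deg a < k, \qquad b_k \notin F(a) \ \text{ if } \deg a = k.
\end{equation}

\begin{theorem} \label{thm:system}
Let $C \subset \R^2$ be a convex body that is not a polygon. Then there is a $(d+2)$-dimensional space $U$ of real functions on $[n] \cup \{\infty\}$ satisfying the following.
\begin{itemize}
    \item \emph{(\textsf{sign})} For each $(d+1)$-set $F \subset [n]$, the functions in $U$ vanishing on $F$ are the multiples of one function $p_F$ with $p_F(\infty) = 1$. For $v \in [n] \setminus F$, the value $p_F(v)$ is nonzero and has sign $(-1)^{|\{u \in F \, : \, u > v\}|}$. We abbreviate $p_a \eqdef p_{F(a)}$, so $p_a \ge 0$ on $[n]$.
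    \item \emph{(\textsf{gap})} If $2 \le k \le r$ and $a, a' \in \cA$ satisfy $\deg a' = k$ and $a|_k \prec a'$, then $4r \cdot p_a(b_k) \le p_{a'}(b_k)$.
    \item \emph{(\textsf{shadow})} There are linearly independent $\phi_0, \phi_1, \phi_2 \in U$ vanishing on $[d-2] \cup \{\infty\}$ such that, for $d - 1 \le v \le n$, we have $\phi_0(v) > 0$ and $\bigl( \frac{\phi_1(v)}{\phi_0(v)}, \frac{\phi_2(v)}{\phi_0(v)} \bigr) \in \partial C$.
\end{itemize}
\end{theorem}

\noindent \textbf{Remark.} \Cref{thm:sphere} requires only the case of the unit disc, where $U$ consists of polynomials.

\begin{proof}
We begin with the case where $C$ is the unit disc. Let $T$ be large and put $t_v \eqdef T^{(d+2)^v}$ for $v \in [n]$. Let $U$ be the space of real polynomials in $t$ of degree at most $d+1$. We regard a polynomial as the function that sends $v \in [n]$ to its value at $t_v$, and sends $\infty$ to its coefficient of $t^{d+1}$. Then $p_F = \prod_{u \in F} (t - t_u)$, and \textsf{sign} is clear.

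For \textsf{shadow}, take
\[
q \eqdef \prod_{v=1}^{d-2} (t - t_v), \qquad \phi_0 \eqdef (t^2 + 1) q, \qquad \phi_1 \eqdef 2tq, \qquad \phi_2 \eqdef (t^2 - 1) q.
\]
These polynomials are linearly independent and have degree at most $d$, so they vanish on $[d-2] \cup \{\infty\}$. Moreover, $\phi_1^2 + \phi_2^2 = \phi_0^2$, and $\phi_0$ is positive at the remaining points.

\begin{claim} \label{claim:gap_poly}
If $T$ is sufficiently large, then \textsf{gap} holds.
\end{claim}

\begin{poc}
Put $b \eqdef b_k$. By \eqref{eq:bk} we have $p_{a'}(b) > 0$, so we may assume that $b \notin F(a)$. For every $F$ not containing $b$, as $T \to \infty$ we have
\[
|p_F(b)| = (1 + o(1)) \, T^{E(F)}, \qquad \text{where } E(F) \eqdef \sum_{v \in F} (d+2)^{\max\{v, b\}}.
\]
Let $i \le k$ be the first index at which $a$ and $a'$ differ, so that $a_i < a'_i$. Put $u \eqdef b_i + a'_i + 1 \in F(a')$. The first $i - 1$ pairs of $F(a)$ and $F(a')$ coincide. All other elements of $F(a)$ are smaller than $u$, and so is $b$. These elements therefore contribute at most $(d+1)(d+2)^{u-1} < (d+2)^u$ to $E(F(a))$. Hence $E(F(a)) < E(F(a'))$, and $p_a(b)/p_{a'}(b) \to 0$. There are only finitely many triples $(k, a, a')$ to consider, so the claim follows.
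\end{poc}

We now turn to a general $C$. We keep three functions with the same $d - 1$ common zeros, but read their other values off $\partial C$. The remaining functions will be powers that grow or decay so fast that every determinant is dominated by its diagonal block. This device is familiar from unions of oriented matroids \cite{lawrence_weinberg} and from the lexicographic liftings in \cite{gonska_padrol}.

Since $C$ has infinitely many extreme points, we can choose distinct extreme points $\xi_{d-1}, \dots, \xi_n$ in counterclockwise order. Define exponents $e_1 \le \dots \le e_{d+2}$ by
\[
e_{d-1} = e_d = e_{d+1} = 0, \qquad e_{j+1} - e_j = n^j \quad \text{for } j \in [d+1] \setminus \{d-1, d\}.
\]
Let $U$ be spanned by the following functions $\psi_1, \dots, \psi_{d+2}$.
\begin{itemize}
    \item For $j \notin \{d-1, d, d+1\}$ and $v \in [n]$, set $\psi_j(v) \eqdef T^{e_j v}$.
    \item Set $(\psi_{d-1}, \psi_d, \psi_{d+1})(v) \eqdef (1, \xi_v)$ for $d - 1 \le v \le n$, and $(0,0,0)$ for $v \in [d-2]$.
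    \item Set $\psi_{d+2}(\infty) \eqdef 1$, and $\psi_j(\infty) \eqdef 0$ for $j \le d+1$.
\end{itemize}

\begin{claim} \label{claim:minor}
Let $s \in \{d+1, d+2\}$ and $1 \le v_1 < \dots < v_s \le n$. As $T \to \infty$,
\[
\det \bigl( \psi_j(v_l) \bigr)_{j, l \in [s]} = (\kappa + o(1)) \, T^{e_1 v_1 + \dots + e_s v_s}
\]
for some $\kappa > 0$ independent of $T$.
\end{claim}

\begin{poc}
In the Leibniz expansion, a permutation $\sigma$ contributes a constant times $T^{\sum_j e_j v_{\sigma(j)}}$. By the rearrangement inequality, the exponent is largest exactly when $\sigma$ fixes every index outside $\{d-1, d, d+1\}$. Since $v_{d-1} \ge d-1$, the constants of these six terms sum to the determinant with columns $(1, \xi_{v_{d-1}})$, $(1, \xi_{v_d})$, $(1, \xi_{v_{d+1}})$. This is positive by the counterclockwise order.
\end{poc}

For large $T$, it follows that $\psi_1, \dots, \psi_{d+2}$ are linearly independent. So \textsf{shadow} holds with $(\phi_0, \phi_1, \phi_2) = (\psi_{d-1}, \psi_d, \psi_{d+1})$.

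Write $\Psi(v)$ for the column vector $(\psi_j(v))_{j \in [d+2]}$. For $F = \{v_1 < \dots < v_{d+1}\}$, the vectors $\Psi(v_1), \dots, \Psi(v_{d+1})$ are independent by \Cref{claim:minor}. Hence the functions in $U$ vanishing on $F$ are the multiples of
\[
p_F(v) \eqdef \frac{\det \bigl( \Psi(v_1), \dots, \Psi(v_{d+1}), \Psi(v) \bigr)}{\det \bigl( \psi_j(v_l) \bigr)_{j, l \in [d+1]}},
\]
and $p_F(\infty) = 1$. Moving the last column to its sorted position and applying \Cref{claim:minor} gives \textsf{sign}.

\begin{claim} \label{claim:gap_general}
If $T$ is sufficiently large, then \textsf{gap} holds for this space as well.
\end{claim}

\begin{poc}
As before, put $b \eqdef b_k$ and assume that $b \notin F(a)$. Suppose that $F = \{v_1 < \dots < v_{d+1}\}$ does not contain $b$, and that $b$ is the $s$-th smallest element of $F \cup \{b\}$. By \Cref{claim:minor}, we have $|p_F(b)| = \Theta(T^{E(F)})$, where now
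\[
E(F) \eqdef e_s b + \sum_{j=s}^{d+1} (e_{j+1} - e_j) v_j = e_1 b + \sum_{j=1}^{d+1} (e_{j+1} - e_j) \max\{v_j, b\}.
\]
Let $i \le k$ be the first index with $a_i < a'_i$, and compare $F(a)$ with $F(a')$ position by position. The positions above $b_i + 1$ agree. In positions $b_i$ and $b_i + 1$, the entries of $F(a)$ are at least $b$ and are strictly smaller than those of $F(a')$. One of these two positions has weight $e_{j+1} - e_j \ge n^{b_i}$, namely position $d+1$ if $i = 1$ and position $b_i$ if $i \ge 2$. All weights are nonnegative, so
\[
E(F(a')) - E(F(a)) \ge n^{b_i} - (n-1) \sum_{1 \le j < b_i} n^j > 0.
\]
Thus $p_a(b)/p_{a'}(b) \to 0$ as $T \to \infty$.
\end{poc}

All three properties are now established.
\end{proof}

\section{Proofs of \texorpdfstring{\Cref{thm:sphere,thm:body}}{the main theorems}} \label{sec:proof}

We rely on two classical results. For the first, identify $a \in \cA$ of degree $k$ with the monomial $x_{a_1} \cdots x_{a_k}$. Within each degree, $\prec$ is then the order usually called reverse lexicographic.

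\begin{theorem}[Macaulay \cite{macaulay}; see also {\cite[Chapter 8]{ziegler}}] \label{thm:macaulay}
Let $(g_0, \dots, g_{\lfloor d/2 \rfloor})$ be an M-sequence with $g_1 = m$. Let $\cO \subset \cA$ consist of the first $g_k$ elements of degree $k$ under $\prec$, for $0 \le k \le \lfloor d/2 \rfloor$. Then $\cO$ is closed under taking divisors.
\end{theorem}

\begin{theorem}[Klee \cite{klee}] \label{thm:klee}
Let $o$ be an interior point of a convex body $K \subset \R^d$, where $d \ge 2$. If every $2$-dimensional section of $K$ through $o$ is a polygon, then $K$ is a polytope.
\end{theorem}

The next lemma carries a polytope from a cylinder to a convex body.

\begin{lemma} \label{lem:flatten}
Let $K \subset \R^2 \times \R^{d-2}$ be a convex body with $0$ in its interior, and let $C \eqdef \{\xi : (\xi, 0) \in K\}$. Suppose that the vectors
\[
w_v = (\lambda_v, \, \lambda_v \xi_v, \, y_v) \in \R^{d+1}, \qquad \lambda_v \ge 0, \quad \xi_v \in \partial C, \quad y_v \in \R^{d-2} \qquad (v \in [n])
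\]
span the $n$ extreme rays of a pointed cone over a simplicial $d$-polytope $P$. Then $P$ is inscribable in $K$.
\end{lemma}

\begin{proof}
Small perturbations of the vertices preserve the combinatorial type of a simplicial polytope. We may therefore replace each zero $\lambda_v$ by a small positive number. After rescaling the vectors, we may assume that all $\lambda_v = 1$. The points $(\xi_v, y_v)$ are then the vertices of a polytope equivalent to $P$.

Let $\rho$ be the gauge function of $K$, and for $\varepsilon > 0$ consider the points
\[
\frac{(\xi_v, \varepsilon y_v)}{\rho(\xi_v, \varepsilon y_v)} \in \partial K \qquad (v \in [n]).
\]
The invertible linear map $(\xi, y) \mapsto (\xi, y/\varepsilon)$ sends them to $(\xi_v, y_v)/\rho(\xi_v, \varepsilon y_v)$. Since $\rho$ is continuous and $\rho(\xi_v, 0) = 1$, these images tend to $(\xi_v, y_v)$ as $\varepsilon \to 0$. So for small $\varepsilon$, the displayed points are the vertices of a polytope equivalent to $P$.
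\end{proof}

\begin{proof}[Proof of \Cref{thm:sphere}]
Take the $f$-vector of a simplicial $d$-polytope. By the necessity part of the $g$-theorem, its $h$-vector is symmetric and $(g_0, \dots, g_{\lfloor d/2 \rfloor})$ is an M-sequence. If $g_1 = 0$, then a simplex will do, so we assume that $m \eqdef g_1 \ge 1$.

Let $\cO$ be as in \Cref{thm:macaulay}. It contains every element of $\cA$ of degree at most $1$, and it contains $a|_k$ whenever it contains $a$. It is also closed under decreasing entries within $\cA$. Indeed, if $a' \le a \in \cO$ entrywise and $\deg a' = k$, then $a|_k \in \cO$ has degree $k$ and $a' \preceq a|_k$, so $a' \in \cO$.

Apply \Cref{thm:system} with $C$ the unit disc, and consider
\[
Q \eqdef \Bigl\{ p \in U : p(v) \ge 0 \text{ for all } v \in [n], \ \sum_{v \in [n]} p(v) = 1 \Bigr\}.
\]
By \textsf{sign}, a nonzero function in $U$ has at most $d+1 < n$ zeros in $[n]$, and any $d+1$ values on $[n]$ can be prescribed. In particular, a small perturbation of $p_{(0, \dots, 0)}$ is positive on $[n]$. It follows that $Q$ is a simple $(d+1)$-polytope; it is dual to a cyclic polytope. Its nonempty faces are the nonempty sets
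\[
Q_G \eqdef \{p \in Q : p \text{ vanishes on } G\}, \qquad G \subset [n],
\]
and such a face has dimension $d + 1 - |G|$. Each vertex of $Q$ is a nonzero multiple of some $p_F$. By the evenness condition, the vertices with $p(\infty) > 0$ are precisely the positive multiples of the functions $p_a$ that lie in $Q$, one for each $a \in \cA$. All other vertices have $p(\infty) < 0$.

We now choose the linear condition. For $2 \le k \le r$, put
\[
c_k \eqdef \frac{2}{\min \{ p_{a'}(b_k) : a' \in \cA \setminus \cO, \ \deg a' = k \}},
\]
with $c_k \eqdef 0$ if there is no such $a'$. The minimum is positive by \eqref{eq:bk}. Define
\[
z(p) \eqdef -p(\infty) + \sum_{k=2}^r c_k \, p(b_k) \qquad (p \in U).
\]

\begin{claim} \label{claim:cut}
The functional $z$ is negative at the vertices of $Q$ corresponding to $a \in \cO$, and positive at all other vertices.
\end{claim}

\begin{poc}
At a vertex with $p(\infty) < 0$, the first term of $z$ is positive and the rest are nonnegative. If $a \notin \cO$ has degree $k$, then $k \ge 2$ and $z(p_a) \ge -1 + c_k p_a(b_k) \ge 1$.

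Now let $a \in \cO$, and consider $k$ with $c_k \ne 0$. If $\deg a < k$, then $p_a(b_k) = 0$ by \eqref{eq:bk}. Otherwise $a|_k$ is an element of $\cO$ of degree $k$, so it precedes every $a' \notin \cO$ of that degree. Then \textsf{gap} gives $c_k p_a(b_k) \le \frac{1}{2r}$. Summing over $k$, we obtain $z(p_a) \le -\frac12$.
\end{poc}

Call $G \subset [n]$ \emph{mixed} if $z$ takes both signs on $Q_G$. Every singleton is mixed. Indeed, the sets $F(a)$ with $\deg a \le 1$ cover $[n]$. So do the sets $F = [d-2] \cup \{i, i+1, n\}$ with $d - 1 \le i \le n - 2$, and for these \textsf{sign} shows that a positive multiple of $-p_F$ is a vertex of $Q$.

Let $W \eqdef \ker z$, a space of dimension $d+1$. Since $W$ cuts $Q$ and avoids its vertices, $Q \cap W$ is a simple $d$-polytope. Its nonempty faces are the sets $Q_G \cap W$ with $G$ mixed. By duality, the evaluation functionals $w_v \colon p \mapsto p(v)$ in $W^*$, for $v \in [n]$, span the extreme rays of a pointed cone over a simplicial $d$-polytope $P$. The proper faces of $P$, including the empty face, are exactly the mixed sets.

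Observe that $z$ involves only $\infty$ and the points $b_2, \dots, b_r \in [d-2]$, which are common zeros of $\phi_0, \phi_1, \phi_2$. Hence these three functions belong to $W$. Extend them to a basis of $W$. In the resulting coordinates on $W^*$,
\[
w_v = \bigl( \phi_0(v), \phi_1(v), \phi_2(v), y_v \bigr) \qquad \text{with } y_v \in \R^{d-2}.
\]
By \textsf{shadow}, these vectors have the form required in \Cref{lem:flatten}, with $\lambda_v = 0$ for $v \in [d-2]$. So $P$ is inscribable in the unit ball. Rational points are dense on the unit sphere and $P$ is simplicial, so the vertices may be taken to be rational.

It remains to count the faces of $P$. Let $\cB$ be the family of all subsets of the sets $F(a)$ with $a \in \cO$; this is the ball of Billera and Lee. By \Cref{claim:cut}, $G \in \cB$ if and only if $z$ is negative somewhere on $Q_G$. Put
\[
R(a) \eqdef \{b_i + a_i + 1 : a_i > 0\} \subset F(a), \qquad \text{so that } |R(a)| = \deg a.
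\]

\begin{claim} \label{claim:intervals}
Every $G \in \cB$ satisfies $R(a) \subset G \subset F(a)$ for exactly one $a \in \cO$.
\end{claim}

\begin{poc}
Choose $a \in \cO$ with $G \subset F(a)$ and with the smallest sum of entries. Suppose that $a_i > 0$ and $u \eqdef b_i + a_i + 1 \notin G$. Decrease by one every entry $a_j$ with $j \ge i$ and $a_j = a_i$. The corresponding pairs form an interval ending at $u$, and this interval moves down by one. We obtain $a' \in \cO$ with $F(a') \supset F(a) \setminus \{u\} \supset G$, contradicting minimality. Hence $R(a) \subset G$.

For uniqueness, suppose that two sequences $a \ne a'$ both work, and let $i$ be the first index at which they differ, say with $a_i > a'_i$. The element $b_i + a_i + 1 \in R(a)$ is smaller than the elements of the first $i-1$ pairs of $F(a')$, and larger than all its other elements. This contradicts $R(a) \subset G \subset F(a')$.
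\end{poc}

Let $\cB^{\circ}$ consist of the members of $\cB$ that are not mixed. For every $G \in \cB$, Euler's formula gives
\begin{equation} \label{eq:euler}
\sum_{H \in \cB, \, H \supset G} (-1)^{d+1-|H|} = \begin{cases} 1 & \text{if } G \in \cB^{\circ}, \\ 0 & \text{otherwise}. \end{cases}
\end{equation}
In the first case, the sum runs over all nonempty faces of $Q_G$. In the second, it runs over the nonempty faces of $Q_G \cap \{z \le 0\}$ that are not faces of $Q_G \cap W$, and so equals $1 - 1$.

Write $\omega(G) \eqdef x^{|G|} (1-x)^{d+1-|G|}$. By \Cref{claim:intervals} and the binomial theorem,
\[
\sum_{G \in \cB} \omega(G) = \sum_{a \in \cO} x^{\deg a}.
\]
Using \eqref{eq:euler} first and \Cref{claim:intervals} last, we also find
\[
\sum_{G \in \cB^{\circ}} \omega(G) = \sum_{H \in \cB} (-1)^{d+1-|H|} \sum_{G \subset H} \omega(G) = \sum_{H \in \cB} (x-1)^{d+1-|H|} = \sum_{a \in \cO} x^{d+1-\deg a}.
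\]
The proper faces of $P$ are the members of $\cB \setminus \cB^{\circ}$. Subtracting the two identities therefore yields
\[
(1-x) \sum_{k=0}^d h_k(P) x^k = \sum_{k=0}^{\lfloor d/2 \rfloor} g_k \bigl( x^k - x^{d+1-k} \bigr).
\]
The prescribed $h$-vector is symmetric, so it satisfies the same identity. Thus $P$ has the prescribed $h$-vector, and hence the prescribed $f$-vector.
\end{proof}

\begin{proof}[Proof of \Cref{thm:body}]
A simplex is inscribable in any convex body, so again assume that $g_1 \ge 1$. Let $K \subset \R^d$ be a convex body that is not a polytope. By \Cref{thm:klee}, after an affine change of coordinates, $0$ is interior to $K$ and the section $C = \{\xi \in \R^2 : (\xi, 0) \in K\}$ is not a polygon.

Apply \Cref{thm:system} to this $C$. The construction of $P$ in the previous proof and the count of its faces used only \textsf{sign} and \textsf{gap}. Property \textsf{shadow} and \Cref{lem:flatten} then show that $P$ is inscribable in $K$. Finally, by \textsf{sign} and \Cref{claim:cut}, the family of mixed sets depends only on $d$ and $\cO$. So the combinatorial type of $P$ is the same for every $K$.
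\end{proof}

\begin{proof}[Proof of \Cref{coro:delaunay}]
Lift the points of a framed Delaunay triangulation to the paraboloid in $\R^d$. Their convex hull is a $d$-polytope whose lower facets are the Delaunay simplices, and whose only other facet is the lifted outer simplex. This proves the ``only if'' part.

Conversely, let $(1, m, g_2, \dots, g_{\lfloor d/2 \rfloor})$ be the $g$-vector of a simplicial $d$-polytope. Adding one new variable shows that $(1, m+1, g_2, \dots, g_{\lfloor d/2 \rfloor})$ is an M-sequence too. Let $P$ be the inscribed polytope built from it in the proof of \Cref{thm:sphere}, and let $v$ be its last vertex. Monomials in $x_1, \dots, x_m$ come first in each degree, so $a = (m+1, 0, \dots, 0)$ is the only element of $\cO$ with $v \in F(a)$. Every facet of $P$ containing $v$ is therefore a subset of this $(d+1)$-set, and so $v$ lies in exactly $d$ facets.

Project the other vertices stereographically from $v$. The facets avoiding $v$ become the cells of the Delaunay triangulation, and the link of $v$ becomes the boundary of the convex hull (see \cite{brown,gonska_ziegler}). This link is the boundary of a simplex and $P$ has at least $d+2$ vertices, so the triangulation is framed. Adding the outer simplex to it gives the complex obtained from $\partial P$ by replacing the star of $v$ with a single facet. This replacement subtracts $x + \dots + x^{d-1}$ from $\sum_k h_k x^k$, which preserves the symmetry and restores the original $g$-vector.
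\end{proof}

\begin{thebibliography}{99}

\bibitem{billera_lee}
L.~J. Billera and C.~W. Lee.
A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes.
\emph{J. Combin. Theory Ser. A}, 31:237--255, 1981.

\bibitem{brown}
K.~Q. Brown.
Voronoi diagrams from convex hulls.
\emph{Inform. Process. Lett.}, 9:223--228, 1979.

\bibitem{dong_xu}
Z.~Dong and Z.~Xu.
Large grid subsets without many cospherical points.
arXiv:2506.18113, 2025.

\bibitem{doolittle}
J.~Doolittle, J.-P. Labb\'e, C.~Lange, R.~Sinn, J.~Spreer, and G.~M. Ziegler.
Combinatorial inscribability obstructions for higher dimensional polytopes.
\emph{Mathematika}, 66:927--953, 2020.

\bibitem{gonska_padrol}
B.~Gonska and A.~Padrol.
Neighborly inscribed polytopes and Delaunay triangulations.
\emph{Adv. Geom.}, 16:349--360, 2016.

\bibitem{gonska_ziegler}
B.~Gonska and G.~M. Ziegler.
Inscribable stacked polytopes.
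\emph{Adv. Geom.}, 13:723--740, 2013.

\bibitem{hodgson_rivin_smith}
C.~D. Hodgson, I.~Rivin, and W.~D. Smith.
A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere.
\emph{Bull. Amer. Math. Soc.}, 27:246--251, 1992.

\bibitem{klee}
V.~Klee.
Some characterizations of convex polyhedra.
\emph{Acta Math.}, 102:79--107, 1959.

\bibitem{lawrence_weinberg}
J.~Lawrence and L.~Weinberg.
Unions of oriented matroids.
\emph{Linear Algebra Appl.}, 41:183--200, 1981.

\bibitem{macaulay}
F.~S. Macaulay.
Some properties of enumeration in the theory of modular systems.
\emph{Proc. London Math. Soc.}, 26:531--555, 1927.

\bibitem{mcmullen}
P.~McMullen.
The numbers of faces of simplicial polytopes.
\emph{Israel J. Math.}, 9:559--570, 1971.

\bibitem{padrol_ziegler}
A.~Padrol and G.~M. Ziegler.
Six topics on inscribable polytopes.
In \emph{Advances in Discrete Differential Geometry}, pages 407--419. Springer, 2016.

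\bibitem{seidel}
R.~Seidel.
Exact upper bounds for the number of faces in $d$-dimensional Voronoi diagrams.
In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift}, pages 517--529. Amer. Math. Soc., 1991.

\bibitem{stanley}
R.~P. Stanley.
The number of faces of a simplicial convex polytope.
\emph{Adv. Math.}, 35:236--238, 1980.

\bibitem{steiner}
J.~Steiner.
\emph{Systematische Entwickelung der Abh\"angigkeit geometrischer Gestalten von einander}.
Fincke, Berlin, 1832.

\bibitem{steinitz}
E.~Steinitz.
\"Uber isoperimetrische Probleme bei konvexen Polyedern.
\emph{J. Reine Angew. Math.}, 159:133--143, 1928.

\bibitem{ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
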